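\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Th}{\mathit{Th}\,}
\newcommand{\Pf}{\mathit{Pf}}
\newcommand{\Nf}{\mathit{Nf}}
\newcommand{\Pm}{\mathit{Pm}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\tv}[1]{\widehat{#1}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\rk}{\mathrm{rk}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\title{Fair Completion without Unique Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fair Completion Theorem of Bonacina and Dershowitz makes every fair,
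contracting derivation canonical, on the assumption that each theorem has a
single normal-form proof. That assumption is replaced here by an inductive
condition, ``inevitability,'' which is sufficient in every ordered proof system
and necessary in every countable, finitary one. The condition is
$\Pi^1_1$-complete, so no arithmetical hypothesis can take its place. Uniform
fairness, proposed as the route to saturation when uniqueness fails, is shown
not to yield saturation, and a property that does is supplied.
\end{abstract}

\begin{quote}\raggedleft
\emph{All roads lead to Rome.}\\[3pt]
---Proverb
\end{quote}

\section{Introduction}

A completion procedure has many decisions to make: which conflict to examine
next, which lemma to add in order to resolve it, and which old formul\ae\ to
discard. It is therefore useful to know when the outcome is independent of all
those decisions.

For the procedures of Knuth and Bendix \cite{KB} and of Buchberger \cite{Bu},
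independence is classical. Huet \cite{Hu} proved that a fair run of equational
completion, unless it fails, has a convergent limit, and a reduced convergent
system is determined by the theory and the term ordering \cite{Me,DMT}.
Bachmair and Dershowitz \cite{BaD} based the analysis of completion on
well-founded orderings of proofs. Dershowitz and Kirchner \cite{DK} took such an
ordering as a primitive, and associated with each presentation $A$ a canonical
presentation $A^\sharp$, consisting of the premises of the normal-form proofs
of its theory. The abstract form of independence is the \emph{Fair Completion
Theorem} of Bonacina and Dershowitz \cite[Thm.~6.8]{BD}, which goes back to
\cite[Thm.~3]{De}: if each theorem of $A$ has exactly one normal-form proof,
then every fair, contracting derivation from $A$ has limit $A^\sharp$.%
\footnote{Statements and numbers cited from \cite{BD} are those of its arXiv
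text.}

Uniqueness is a severe demand. It fails as soon as two proofs of some theorem
tie for best. Yet it cannot simply be dropped, as examples in \cite{BD} show.
We determine what it should be replaced with.

The key notion is a set $A^\natural\subseteq A^\sharp$ of \emph{inevitable}
formul\ae. Roughly, a formula is inevitable if it is already present, or if
there is a critical proof such that every way of normalizing that proof leaves
the formula inevitable. The results are these:
\begin{itemize}
\item In any ordered proof system, the limit $A_\infty$ of a fair, contracting
derivation satisfies
\[ A^\natural\;\subseteq\;A_\infty\;\subseteq\;A^\sharp . \]
When there are countably many proofs, each with finitely many premises,
$A^\natural$ is the intersection of these limits. All fair, contracting
derivations are then canonical \emph{if and only if} $A^\natural=A^\sharp$
(Theorem~\ref{main}).
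\item Under uniqueness, one step of the induction already gives
$A^\natural=A^\sharp$ (Corollary~\ref{indisp}). In general, no countable
ordinal bounds the number of steps. The equality is $\Pi^1_1$-complete for a
fixed decidable system, in which proofs are compared by their multisets of
premises (Theorem~\ref{hard}).
\item For orderings without uniqueness, \cite[Cor.~6.10]{BD} asserts that
``uniform fairness'' is equivalent to saturation of the limit. This is
incorrect (Note~\ref{counter}). We give a property that is equivalent to it in
every system (Theorem~\ref{impartial}), and a mechanism that is canonical under
every proof ordering, as long as minimal proofs are finite
(Theorem~\ref{opencomp}).
\end{itemize}

Section~\ref{sec:systems} fixes the framework and a running example.
Section~\ref{sec:pres} reviews what we need from \cite{DK,BD}, with proofs.
The main theorem occupies Section~\ref{sec:fair}, and Section~\ref{sec:var}
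examines its condition under different orderings. Sections~\ref{sec:sat}
and~\ref{sec:inst} treat saturation and specific mechanisms. Related work is
discussed at the end.

\section{Ordered Proof Systems}\label{sec:systems}

An \emph{ordered proof system} \cite{DK,BD} has a set $\FA$ of formul\ae\ and a
set $\PP$ of proofs. A proof $p$ has premises $\Pm(p)\subseteq\FA$ and a
conclusion $\Cl(p)\in\FA$. For a set $P$ of proofs, $\Pm(P)$ and $\Cl(P)$
collect all their premises and conclusions. There are two well-founded partial
orderings on $\PP$: the \emph{proof ordering} $\geq$, which relates only proofs
with the same conclusion, and the \emph{subproof relation} $\unrhd$.

A \emph{presentation} is a set $B\subseteq\FA$. Its proofs and its theory are
\[ \Pf(B)=\{p\in\PP:\Pm(p)\subseteq B\},\qquad \Th B=\Cl(\Pf(B)). \]
Each formula $a$ has a \emph{trivial} proof $\tv a$, with sole premise $a$,
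conclusion $a$, and no proper subproofs. The postulates are
\begin{align}
&\Th\Th B=\Th B \label{close}\\
&a\in\Pm(p)\;\Rightarrow\; p\unrhd\tv a \label{triv}\\
&p\unrhd q\;\Rightarrow\;\Pm(p)\supseteq\Pm(q) \label{sub}\\
&p\rhd q>r\;\Rightarrow\;\exists v\in\Pf(\Pm(p)\cup\Pm(r)).\ p>v\rhd r .
\label{cut}
\end{align}
We use the last one only through its consequence
\begin{equation}\label{repl}
p\unrhd q>r\;\Rightarrow\;\exists v\in\Pf(\Pm(p)\cup\Pm(r)).\ p>v .
\end{equation}
In \cite{BD}, proofs may also be weakened by extra premises. Our arguments do
not need this, but our examples allow it. They are all of the following kind.

\begin{definition}[Tree System]
Take a set of rules $a_1,\dots,a_k\,/\,c$, with $1\leq k<\omega$, that includes
all \emph{projections} $a,c\,/\,c$. Take also a well-founded strict ordering
$\gg$ on finite multisets of formul\ae\ such that $M\gg M'$ implies
$M+K\gg M'+K$, and $M+K\gg M$ whenever $K$ is nonempty. Proofs are the finite
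trees built by the rules from leaves $\tv a$. Premises are leaves, subproofs
are subtrees, and $p>q$ if $\Cl(p)=\Cl(q)$ and the multiset of leaves of $p$
exceeds that of $q$ under $\gg$.
\end{definition}

Postulates (\ref{triv}) and (\ref{sub}) are immediate, while (\ref{close}) and
(\ref{cut}) hold by substitution of subtrees. Projections provide weakening,%
\footnote{To allow weakening by an infinite set $W$ as well, adjoin for each
finite proof $p$ a proof of $\Cl(p)$ whose immediate subproofs are $p$ and the
$\tv w$, $w\in W$, and place it above all finite proofs of $\Cl(p)$. For such a
proof, (\ref{cut}) is witnessed by the projection applied to $r$ and $p$. The
new proofs are never minimal, so nothing below is affected.}
and we leave them unmentioned when listing rules. A proof that contains a
projection becomes smaller when the unused branch is pruned. Any well-founded
ordering $\succ$ of formul\ae\ gives a suitable $\gg$, namely its multiset
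extension \cite{DM}. We then speak of a \emph{premise ordering}.

For a running example, let the formul\ae\ be the nonzero vectors of
$\mathbb{Z}^d$, taken up to sign, with a rule $u,v\,/\,w$ whenever
$w=\pm u\pm v$. The theory of $A$ consists of the nonzero vectors of the lattice
spanned by $A$. Compare multisets of vectors first by the sum of their
$1$-norms, and then by the multiset of these norms. In the lattice
$x_1+x_2=x_3+x_4$, where every nonzero vector has norm at least $2$, the sums
\begin{equation}\label{tie}
(1,1,1,1)\;=\;(1,0,1,0)+(0,1,0,1)\;=\;(1,0,0,1)+(0,1,1,0)
\end{equation}
are two best proofs of one theorem. Their premises are disjoint, so they cannot
be treated as a single abstract proof.

\section{Presentations and Derivations}\label{sec:pres}

The material in this section is from \cite{DK,BD}. Write $\mu P$ for the set of
minimal elements of $P$ under $\geq$, and define
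\[ B^\flat=\Pm(\mu\Pf(B)),\qquad \Nf(B)=\mu\Pf(\Th B),\qquad
   B^\sharp=\Pm(\Nf(B))=(\Th B)^\flat . \]
The members of $\Nf(B)$ are the \emph{normal-form} proofs, and $B^\sharp$ is the
\emph{canonical presentation}. One says that $B$ is \emph{contracted} if
$B=B^\flat$, \emph{saturated} if $B^\sharp\subseteq B$, and \emph{complete} if
each of its theorems has a proof in $\Pf(B)\cap\Nf(B)$. \emph{Minimal proofs are
unique} if each theorem has exactly one proof in $\Nf(B)$. Finally,
$B\succsim B'$ means that $\Th B=\Th B'$ and that for each $p\in\Pf(B)$ there is
a $q\in\Pf(B')$ with $p\geq q$.

\begin{lemma}\label{basic}
For every presentation $B$:
\begin{enumerate}
\item Subproofs of proofs in $\mu\Pf(B)$ are in $\mu\Pf(B)$.
\item $B^\flat=\{b:\tv b\in\mu\Pf(B)\}$. Hence $B\cap B^\sharp\subseteq B^\flat$.
\item If $B^\flat\subseteq B'\subseteq B$, then $\mu\Pf(B')=\mu\Pf(B)$. Hence
$B'^\flat=B^\flat$ and $B\succsim B'\succsim B$.
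\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{sub}) and (\ref{repl}). The equality in (b) follows
from (a) and (\ref{triv}). Applied to $\Th B$, it shows that $\tv b$ is in
normal form for $b\in B^\sharp$, which gives the inclusion. For (c), we have
$\mu\Pf(B)\subseteq\Pf(B')\subseteq\Pf(B)$, and every proof in $\Pf(B)$ is
greater than or equal to one in $\mu\Pf(B)$.
\end{proof}

By (c), applied to $\Th B$, a presentation is saturated and contracted exactly
when $B=B^\sharp$. Also, $B^\flat$ is always contracted, and
$B\succsim B\cup E\succsim(B\cup E)^\flat$ whenever $E\subseteq\Th B$.

\begin{definition}[Derivation]
A \emph{derivation from $A$} is a sequence
$A=A_0\succsim A_1\succsim\cdots$. (These are the ``good'' derivations of
\cite{BD}.) Put $A_*=\bigcup_iA_i$, and call
$A_\infty=\bigcup_j\bigcap_{i\geq j}A_i$ the \emph{limit}. The derivation is
\emph{contracting} if the limit is contracted, \emph{saturating} if the limit
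is saturated, and \emph{canonical} if it is both.
\end{definition}

\begin{lemma}\label{limit}
In a derivation from $A$, we have $A\subseteq A_*\subseteq\Th A$ and
$A_*^\flat\subseteq A_\infty\subseteq A_*$. Consequently,
$\mu\Pf(A_\infty)=\mu\Pf(A_*)$ and $\Th A_\infty=\Th A$. The derivation is
contracting if and only if $A_\infty=A_*^\flat$, and canonical if and only if
$A_\infty=A^\sharp$.
\end{lemma}

\begin{proof}
Each $A_i$ is contained in $\Th A_i=\Th A$. Let $a\in A_*^\flat$, say
$a\in A_i$. For each $j\geq i$ there is a $q\in\Pf(A_j)$ with $\tv a\geq q$.
Since $\tv a$ is minimal in $\Pf(A_*)$, we get $q=\tv a$, so $a\in A_j$. The
rest is Lemma~\ref{basic}(c).
\end{proof}

\begin{definition}[Fairness]
A proof in $\mu\Pf(B)\setminus\Nf(B)$ is \emph{critical} for $B$ if its proper
subproofs all belong to $\Nf(B)$. The set of these proofs is $C(B)$. A
derivation is \emph{fair} if for each $p\in C(A_\infty)$ there is a
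$q\in\Pf(A_*)$ with $p>q$.
\end{definition}

\section{Fair Completion}\label{sec:fair}

Fix a presentation $A$. An \emph{extension} is a set $B$ with
$A\subseteq B\subseteq\Th A$. All extensions have the same theory and the same
normal-form proofs. For $p\in\Pf(\Th A)$, let
\[ p\nf=\{n\in\Nf(A):p\geq n\} \]
be the set of \emph{normal forms of $p$}. It is nonempty by well-foundedness.

\subsection{Limits}

We begin by describing the possible limits without reference to derivations.

\begin{definition}[Normalizing Extension]
An extension $B$ is \emph{normalizing} if $\mu\Pf(B)\subseteq\Nf(A)$.
Equivalently, every $p\in\Pf(B)$ has a normal form in $\Pf(B)$.
\end{definition}

\begin{lemma}\label{norm}\leavevmode
\begin{enumerate}
\item For an extension $B$, every proof in $\mu\Pf(B)\setminus\Nf(A)$ has a
subproof in $C(B)$. So $B$ is normalizing if and only if $C(B)=\emptyset$.
\item A derivation from $A$ is fair if and only if $A_*$ is normalizing.
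\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a $\unrhd$-minimal subproof that is not in normal form. It belongs
to $\mu\Pf(B)$ by Lemma~\ref{basic}(a), so it is critical. For (b),
Lemma~\ref{limit} gives $C(A_\infty)=C(A_*)\subseteq\mu\Pf(A_*)$. No member of
this set exceeds a proof in $\Pf(A_*)$, so fairness says that the set is empty.
\end{proof}

\begin{proposition}\label{limits}
The limits of the fair, contracting derivations from $A$ are precisely the sets
$D\cap A^\sharp$, where $D$ is a normalizing extension.
\end{proposition}

\begin{proof}
If $D$ is normalizing, then $D^\flat\subseteq A^\sharp$, so
$D^\flat=D\cap A^\sharp$ by Lemma~\ref{basic}(b). In a fair, contracting
derivation, $A_*$ is a normalizing extension and the limit is $A_*^\flat$.

Conversely, given $D$, consider the derivation $A,D^\flat,D^\flat,\dots$. Here
$D^\flat\subseteq A_*\subseteq D$, so $\mu\Pf(A_*)=\mu\Pf(D)$. Thus $A_*$ is
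normalizing and $A_\infty=D^\flat=A_*^\flat$.
\end{proof}

\subsection{Inevitability}

\begin{definition}[Inevitability]\label{def:inev}
For an extension $B$, a formula $a$ and an ordinal $\alpha$, let
$B\Vdash_\alpha a$ hold if
\begin{itemize}
\item $a\in B$, or
\item there is a $p\in\Pf(B)$ such that, for every $n\in p\nf$, we have
$B\cup\Pm(n)\Vdash_\beta a$ for some $\beta<\alpha$.
\end{itemize}
Write $B\Vdash a$ if $B\Vdash_\alpha a$ for some $\alpha$. The least such
$\alpha$ is the \emph{rank} of $a$ over $B$. The \emph{inevitable} formul\ae\
are the members of
\[ A^\natural=\{a\in A^\sharp:A\Vdash a\}. \]
\end{definition}

One may picture a game. A scheduler points at a proof, and an opponent chooses
one of its normal forms, whose premises join the presentation. Then
$B\Vdash a$ says that the scheduler can make $a$ appear after finitely many
moves.

By induction on $\alpha$, the relation $B\Vdash_\alpha a$ is preserved when $B$
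grows. Taking a supremum of ranks, we also see that for every $p\in\Pf(B)$,
\begin{equation}\label{escape}
B\nVdash a\;\Rightarrow\;\exists n\in p\nf.\ B\cup\Pm(n)\nVdash a .
\end{equation}
The scheduler loses nothing by pointing only at critical proofs. Let
$\Vdash^c$ be defined like $\Vdash$, with $p\in C(B)$ in place of $p\in\Pf(B)$.

\begin{proposition}\label{crit}
$B\Vdash a$ if and only if $B\Vdash^c a$.
\end{proposition}

\begin{proof}
The ``if'' direction is clear. We show that $B\Vdash_\alpha a$ implies
$B\Vdash^c a$, by induction on $\alpha$. We may assume that $a\notin B$, and
take $p$ as in Definition~\ref{def:inev}. It suffices to prove the following, by
a second induction on $p'$ under $>$: if $p\geq p'$, and $B'\supseteq B$ is an
extension with $p'\in\Pf(B')$, then $B'\Vdash^c a$.

If $p'$ is not minimal in $\Pf(B')$, apply the inner hypothesis to a smaller
proof. If $p'$ is in normal form, then $p'\in p\nf$ and
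$B'\supseteq B\cup\Pm(p')$. So $B'\Vdash_\beta a$ for some $\beta<\alpha$, and
the outer hypothesis applies. In the remaining case, Lemma~\ref{norm}(a) gives
a subproof $q\in C(B')$ of $p'$. Every $n\in q\nf$ satisfies $q>n$, so by
(\ref{repl}) there is a proof smaller than $p'$ in $\Pf(B'\cup\Pm(n))$. By the
inner hypothesis, $B'\cup\Pm(n)\Vdash^c a$ for every such $n$. Hence
$B'\Vdash^c a$.
\end{proof}

\subsection{Canonicity}

One direction of the main theorem needs a restriction on size.

\begin{definition}[Tameness]
Let $\mathcal{C}$ be the union of the sets $C(B)$, over all extensions $B$.
Presentation $A$ is \emph{tame} if every proof in $\mathcal{C}$ has finitely
many premises, and at least one of the following holds:
\begin{itemize}
\item $\mathcal{C}$ is countable;
\item $p\nf$ is finite for every $p\in\mathcal{C}$.
\end{itemize}
\end{definition}

In particular, every presentation is tame when proofs are finite objects over a
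countable vocabulary.

\begin{theorem}[Fair Completion]\label{main}
Let $A$ be a presentation in any ordered proof system.
\begin{enumerate}
\item Every fair, contracting derivation from $A$ satisfies
$A^\natural\subseteq A_\infty\subseteq A^\sharp$, and some such derivation has
limit $A^\sharp$.
\item If $A$ is tame, then $A^\natural$ is the intersection of the limits of
these derivations.
\end{enumerate}
Thus, all fair, contracting derivations from $A$ are canonical if
$A^\natural=A^\sharp$ and, for tame $A$, only if $A^\natural=A^\sharp$.
\end{theorem}

\begin{proof}
(a) The upper bound follows from Proposition~\ref{limits}, and is attained with
$D=\Th A$. For the lower bound, let $D$ be a normalizing extension. We show, by
induction on $\alpha$, that $B\subseteq D$ and $B\Vdash_\alpha a$ imply
$a\in D$. This is clear if $a\in B$. Otherwise, take $p\in\Pf(B)$ as in
Definition~\ref{def:inev}. Since $D$ is normalizing, some $n\in p\nf$ lies in
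$\Pf(D)$. Then $B\cup\Pm(n)\subseteq D$, and the induction hypothesis applies.

(b) Let $a\in A^\sharp$ and $A\nVdash a$. By Proposition~\ref{limits}, we need a
normalizing extension that omits $a$.

Suppose first that $\mathcal{C}$ is countable. If it is empty, $A$ itself will
do. Otherwise, list it as $p_0,p_1,\dots$, with each member occurring
infinitely often. We build extensions $A=B_0\subseteq B_1\subseteq\cdots$ with
$B_i\nVdash a$. If $p_i\notin\Pf(B_i)$, put $B_{i+1}=B_i$. If
$p_i\in\Pf(B_i)$, use (\ref{escape}) to choose $n_i\in p_i\nf$ with
$B_i\cup\Pm(n_i)\nVdash a$, and let this set be $B_{i+1}$. The union $D$ of the
$B_i$ omits $a$. Suppose that $p\in C(D)$. As $p$ has finitely many premises,
there is an $i$ with $p=p_i\in\Pf(B_i)$. Then $n_i\in\Pf(D)$, and $p>n_i$
because $p$ is not in normal form. This contradicts the minimality of $p$. So
$C(D)=\emptyset$, and $D$ is normalizing.

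Suppose next that $p\nf$ is finite for every $p\in\mathcal{C}$. We claim that
$B\Vdash a$ implies $A\cup F\Vdash a$ for some finite $F\subseteq B$. By
Proposition~\ref{crit}, we may argue by induction on the definition of
$\Vdash^c$. If $a\in B$, take $F=\{a\}$. Otherwise, let $p\in C(B)$ be the
witnessing proof. For each $n\in p\nf$, the induction hypothesis gives a finite
$F_n\subseteq B\cup\Pm(n)$ with $A\cup F_n\Vdash a$. Put
\[ F=\Pm(p)\cup\bigcup_{n\in p\nf}(F_n\cap B). \]
This is a finite subset of $B$. Moreover, $p\in\Pf(A\cup F)$ and
$F_n\subseteq F\cup\Pm(n)$ for each $n$, so $A\cup F\Vdash a$, as claimed.

By the claim, the extensions $D$ with $D\nVdash a$ are closed under unions of
nonempty chains. Zorn's Lemma gives a maximal one, $D$, which omits $a$. For
any $p\in\Pf(D)$, (\ref{escape}) and maximality give an $n\in p\nf$ with
$\Pm(n)\subseteq D$. So $D$ is normalizing.
\end{proof}

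\section{Variations on Inevitability}\label{sec:var}

We now look at what the condition $A^\natural=A^\sharp$ amounts to for several
kinds of ordering.

\subsection{Simple Cases}

\paragraph{Indispensable formul\ae.}
Call $a$ \emph{indispensable} if some theorem of $A$ has $a$ among the premises
of each of its normal-form proofs.

\begin{corollary}\label{indisp}
If every formula in $A^\sharp\setminus A$ is indispensable, then all fair,
contracting derivations from $A$ are canonical. This is so, in particular, if
$\tv a$ is the only normal-form proof of $a$, for each $a\in A^\sharp$.
\end{corollary}

\begin{proof}
Members of $A$ have rank $0$ over $A$. If all normal-form proofs of the theorem
$c$ use $a$, then any proof of $c$ in $\Pf(A)$ witnesses $A\Vdash_1 a$.
\end{proof}

Since $\tv a\in\Nf(A)$ for $a\in A^\sharp$, this contains
\cite[Thm.~6.8]{BD}.

It also covers the running example, where (\ref{tie}) rules out uniqueness.
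Call a nonzero lattice vector $v$ \emph{primitive} if it is not a sum $u+w$ of
nonzero lattice vectors with $\|u\|+\|w\|=\|v\|$. Such a sum is a proof smaller
than $\tv v$, so $A^\sharp$ contains only primitive vectors. If $v$ is
primitive, a nontrivial proof without projections writes it as a signed sum of
two or more lattice vectors. Their norms total more than $\|v\|$, since
otherwise the first summand and the sum of the others would contradict
primitivity. So $\tv v$ is the only normal-form proof of $v$. Hence every fair,
contracting derivation converges to the set of primitive vectors. This is the
Graver basis \cite{Gr}, whose computation by completion is well known
\cite{Po}.

\paragraph{Costs.}
Suppose that each proof has an ordinal cost, such as its size, and that $p>q$
exactly when $\Cl(p)=\Cl(q)$ and $p$ costs more. Then the first condition of
Corollary~\ref{indisp} is also necessary, with no appeal to tameness. Indeed, if
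$a\in A^\sharp\setminus A$ is not indispensable, the extension
$D=(\Th A)\setminus\{a\}$ supports a cheapest proof of every theorem. So all its
minimal proofs are in normal form, and Proposition~\ref{limits} gives a limit
that omits $a$.

\paragraph{Confluence.}
Suppose that each $p\in\mathcal{C}$ has finitely many premises and just one
normal form, although a theorem may have many normal-form proofs. Put
\[ B_0=A,\qquad B_{i+1}=B_i\cup\bigcup_{p\in C(B_i)}\Pm(p\nf),\qquad
   D=\bigcup_iB_i . \]
By induction, every normalizing extension contains each $B_i$. A proof in
$C(D)$ would lie in some $C(B_i)$, and would then have its normal form in
$\Pf(D)$, which is impossible. So $D$ is the least normalizing extension. By
Theorem~\ref{main}(b), $A^\natural=D\cap A^\sharp$, and this set is itself a
limit.

\subsection{The General Case}

No such simplification is available for premise orderings, because they can
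express arbitrary disjunctive constraints.

A \emph{clause} over a set $X$ is a pair $(S,H)$, with $S\subseteq X$ finite
and $H\subseteq X$ nonempty. A set $Y\subseteq X$ \emph{violates} it if
$S\subseteq Y$ and $H\cap Y=\emptyset$. A \emph{model} of a set $\Gamma$ of
clauses is a subset of $X$ that violates none of them. The whole of $X$ is
always a model.

From $\Gamma$ we build a tree system. Its formul\ae\ are the members of $X$, the
members of $\Gamma$, and two further symbols $e$ and $g$. For $x\in X$, for
$\gamma=(\{x_1,\dots,x_k\},H)\in\Gamma$ with a fixed listing of the $x_j$, and
for $y\in H$, there are rules
\[ \frac{e}{x}\qquad\frac{e}{\gamma}\qquad\frac{y}{\gamma}\qquad
   \frac{g\quad x_1\ \cdots\ x_k}{\gamma}\,. \]
Use the premise ordering given by $g\succ x$ and $\gamma\succ e$, for all
$x\in X$ and $\gamma\in\Gamma$, with no other comparisons. Let $A=\{e,g\}$.
Every formula is a theorem of $A$. Write $p_\gamma$ for the last rule applied to
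trivial proofs, and $n_{\gamma,y}$ for the third rule applied to $\tv y$.

\begin{proposition}[Representation]\label{rep}
In this system:
\begin{enumerate}
\item $A^\sharp=A\cup X$, and the limits of the fair, contracting derivations
from $A$ are the sets $A\cup Y$, where $Y$ is a model of $\Gamma$.
\item Let $Y\subseteq X$, and let $z\in X\setminus Y$ have rank $\alpha$ over
$A\cup Y$. Then $Y$ violates a clause $(S,H)\in\Gamma$ such that, for every
$y\in H$, the rank of $z$ over $A\cup Y\cup\{y\}$ is less than $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only proofs without projections can be minimal, so we list those. The formul\ae\
$e$ and $g$ have only their trivial proofs. A formula $x\in X$ has two proofs,
with leaves $\{x\}$ and $\{e\}$, and both are in normal form. The proofs of
$\gamma=(S,H)$ fall into three groups:
\begin{itemize}
\item Those whose only leaf is $e$ or some $y\in H$. They are in normal form,
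since these formul\ae\ are minimal under $\succ$.
\item The proof $\tv\gamma$, and those that end in the last rule and have $e$
among their leaves. They exceed the one-step proof of $\gamma$ from $e$, so they
are minimal for no extension.
\item The proof $p_\gamma$. A smaller proof has no leaves outside
$\{g\}\cup X$, so it is one of the $n_{\gamma,y}$, $y\in H$. Each of these is
indeed smaller, because $g\succ y$.
\end{itemize}
It follows that $A^\sharp=A\cup X$ and that
$p_\gamma\nf=\{n_{\gamma,y}:y\in H\}$. It also follows that, for every extension
$B$,
\[ \mu\Pf(B)\setminus\Nf(A)=\{p_\gamma: B\cap X\text{ violates }\gamma\}. \]
So $B$ is normalizing exactly when $B\cap X$ is a model, and
Proposition~\ref{limits} gives (a).

For (b), let $p$ witness $A\cup Y\Vdash_\alpha z$. Choose
$p'\in\mu\Pf(A\cup Y)$ with $p\geq p'$, so that $p'\nf\subseteq p\nf$. If $p'$
were in normal form, we would have $A\cup Y\Vdash_\beta z$ for some
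$\beta<\alpha$. Hence $p'=p_\gamma$ for a violated clause $\gamma$, and the
normal forms $n_{\gamma,y}$ give the conclusion.
\end{proof}

For instance, let $X=\{x\}$, with the single clause $(\emptyset,\{x\})$. Then
$A$ is complete and contracted, and $x$ is not indispensable. Nevertheless,
every fair derivation generates $x$. Here canonicity depends on the full
strength of fairness, and does not follow from completeness of the limit.

If $X$ is finite, the clause $(Y,X\setminus Y)$ is violated by $Y$ alone. So
every family of subsets of $X$ that has $X$ as a member occurs, after adding $e$
and $g$, as the family of limits.

\begin{theorem}\label{hard}
The following hold for tree systems with premise orderings.
\begin{enumerate}
\item For every countable ordinal $\alpha$, there are a countable system and a
two-element presentation $A$ such that $A^\natural=A^\sharp$, but some member of
$A^\sharp$ has rank at least $\alpha$ over $A$.
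\item There is a system with decidable formul\ae, rules and ordering for which
the set of finite $A$ with $A^\natural=A^\sharp$ is $\Pi^1_1$-complete.
\item Given finitely many formul\ae\ and rules, an ordering $\succ$ and a
presentation $A$, it is coNP-hard to decide whether $A^\natural=A^\sharp$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the systems involved are countable. By Theorem~\ref{main} and
Proposition~\ref{rep}(a), the system built from $\Gamma$ has
$A^\natural=A^\sharp$ exactly when $X$ is the only model of $\Gamma$.

Let $X$ be the set of finite sequences of natural numbers, and let
$\tau\subseteq X$ be a tree, that is, a set closed under prefixes. Let
$\Gamma_\tau$ consist of the clauses
\[ (\emptyset,\{\langle\rangle\}),\qquad
   (\{\sigma\},\{\sigma m:m<\omega\})\ \text{ for }\sigma\in\tau,\qquad
   (\{\sigma\},\{\rho\})\ \text{ for }\sigma\notin\tau,\ \rho\in X . \]
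A model other than $X$ is contained in $\tau$. It contains the root and a child
of each of its members, so it includes an infinite branch. Conversely, an
infinite branch of $\tau$ is a model other than $X$. Thus
$A^\natural=A^\sharp$ if and only if $\tau$ is well-founded.

(a) Take a nonempty well-founded $\tau$ whose root has ordinal height at least
$\alpha$, and fix $z\in X\setminus\tau$. For $\sigma\in\tau$, let $Y_\sigma$ be
the set of its prefixes, including $\sigma$, and let $\rk(\sigma)$ be the rank
of $z$ over $A\cup Y_\sigma$. The only clause that $Y_\sigma$ violates is
$(\{\sigma\},\{\sigma m:m<\omega\})$. By Proposition~\ref{rep}(b),
$\rk(\sigma)>\rk(\sigma m)$ whenever $\sigma m\in\tau$. Hence
$\rk(\langle\rangle)\geq\alpha$, and the rank of $z$ over $A$ is no smaller.

(b) By Kleene's normal form theorem, there is a uniformly decidable sequence of
trees $\tau_t$ such that $\{t:\tau_t\text{ is well-founded}\}$ is
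$\Pi^1_1$-complete under many-one reductions \cite[Chap.~16]{Ro}. Form one tree
system from disjoint copies of the formul\ae, rules and orderings for the
$\Gamma_{\tau_t}$, naming each clause by $t$ and its parameters $\sigma,\rho$.
This system is decidable. Proofs from $\{e_t,g_t\}$, or from its theory, stay
inside copy $t$. So $t\mapsto\{e_t,g_t\}$ is a reduction. For the upper bound,
$A^\natural=A^\sharp$ holds exactly when, for every $D\subseteq\FA$, if $D$ is a
normalizing extension then $A^\sharp\subseteq D$. What follows the quantifier on
$D$ is arithmetical.

(c) Given a conjunctive normal form over variables $V$, let $X=V\cup\{z\}$ with
$z$ new. For each conjunct, with negated variables $S$ and unnegated variables
$H$, take the clause $(S,H\cup\{z\})$. Add $(\{z\},\{v\})$ for each $v\in V$.
The models other than $X$ are the satisfying assignments.
\end{proof}

For decidable systems, uniqueness of minimal proofs is an arithmetical property
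of $A$, and so are the conditions of Corollary~\ref{indisp}. By (b), no
arithmetical property is both necessary and sufficient for all fair,
contracting derivations to be canonical.

\begin{note}
Tameness cannot be omitted from Theorem~\ref{main}(b). Let
$X=\omega_1\times\omega$. Take the clauses $(\emptyset,\{\xi\}\times\omega)$ for
$\xi<\omega_1$, and $(\{(\xi,m),(\eta,m)\},\{x\})$ for $\xi\neq\eta$, $m<\omega$
and $x\in X$. There is no injection of $\omega_1$ into $\omega$, so $X$ is the
only model, and all fair, contracting derivations are canonical.

Yet $z=(0,0)$ is not inevitable. Call $Y$ \emph{safe} if it is the graph of a
finite partial injection from $\omega_1$ to $\omega\setminus\{0\}$. A safe set
violates only clauses of the first kind, and each of these can be satisfied by
adding one element while staying safe. If $z$ had a rank over $A$, then,
starting from $Y=\emptyset$, Proposition~\ref{rep}(b) would yield an infinite
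descending sequence of ordinals.
\end{note}

\section{Uniform Fairness and Saturation}\label{sec:sat}

When $A^\natural\neq A^\sharp$, something more than fairness is wanted. In
\cite[Def.~6.5]{BD}, a derivation is called \emph{uniformly fair} if, for each
$a\in A_\infty\setminus A^\sharp$, some proof in $\Pf(A_*)$ is smaller than
$\tv a$. This requirement turns out to be weaker than fairness.

\begin{proposition}
A derivation is uniformly fair if and only if $A_*^\flat\subseteq A^\sharp$.
In particular, every fair derivation is uniformly fair.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(b), uniform fairness says that
$A_\infty\cap A_*^\flat\subseteq A^\sharp$, and $A_*^\flat\subseteq A_\infty$ by
Lemma~\ref{limit}. The second assertion follows from Lemma~\ref{norm}(b).
\end{proof}

\begin{note}\label{counter}
Consider the tree system with formul\ae\ $a$ and $b$, the rule $b\,/\,a$, and
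the premise ordering given by $b\succ a$. The proofs without projections are
$\tv a$, $\tv b$ and $\frac ba$, and $\frac ba>\tv a$. For $A=\{b\}$, minimal
proofs are unique and $A^\sharp=\{a,b\}$. The constant derivation $A,A,\dots$ is
contracting, and is vacuously uniformly fair. Its limit is neither saturated nor
complete.

This refutes one direction each of \cite[Thm.~6.9 and Cor.~6.10]{BD}. The
argument given there assumes that a minimal proof whose premises lie in
$A^\sharp$ is in normal form, which fails for $\frac ba$. The Fair Completion
Theorem of \cite{BD} does not depend on these two statements.
\end{note}

A correct condition has to look at the conclusions of persisting proofs.

\begin{definition}[Impartiality]\leavevmode
\begin{itemize}
\item A formula $c$ is \emph{settled} in $B$ if $\tv c\geq q$ for some
$q\in\Pf(B)$.
\item A proof in $\mu\Pf(B)$ is \emph{open} if its conclusion is not settled in
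$B$, but the conclusions of all its proper subproofs are. The set of open proofs
is $O(B)$.
\item A derivation is \emph{impartial} if $\Cl(O(A_\infty))\subseteq A_*$.
\end{itemize}
\end{definition}

Unlike criticality, openness makes no reference to normal forms. Members of $B$
are settled in $B$, and a formula settled in $B$ is settled in $B'$ whenever
$B\succsim B'$. In a derivation, $A_i\succsim A_*\succsim A_\infty$, so a
formula that is settled at some stage is settled in the limit.

\begin{theorem}\label{impartial}
In any ordered proof system, a derivation is saturating if and only if it is
impartial. Hence it is canonical if and only if it is impartial and contracting.
\end{theorem}

\begin{proof}
Every member of $A_*$ is settled in $A_\infty$, so impartiality says that
$O(A_\infty)=\emptyset$. If $A_\infty$ is saturated, then
$\tv c\nf\subseteq\Pf(A_\infty)$ for every theorem $c$. So all theorems are
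settled, and no proof is open. If it is not saturated, take
$a\in A^\sharp\setminus A_\infty$. Since $\tv a$ is in normal form, $a$ is not
settled in $A_\infty$. Take a proof of $a$ in $\mu\Pf(A_\infty)$, and in it a
$\unrhd$-minimal subproof with an unsettled conclusion. By
Lemma~\ref{basic}(a), that subproof is open.
\end{proof}

In a fair derivation, an open proof of the limit is in normal form, and is
therefore incomparable with the trivial proof of its conclusion. Such ties are
all that separates fairness from saturation.

\section{Instances}\label{sec:inst}

We apply the results to two mechanisms whose steps have the form
$B\leadsto(B\cup E)^\flat$, with $E\subseteq\Th B$. As observed in
Section~\ref{sec:pres}, such steps produce derivations.

Say that proofs are \emph{continuous} if, in every derivation, each member of
$\mu\Pf(A_\infty)$ belongs to $\Pf(A_i)$ for all large $i$. This follows from
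continuity in the sense of \cite[Def.~5.11]{BD}. It holds whenever the minimal
proofs of every presentation have finitely many premises.

\begin{lemma}\label{contr}
If proofs are continuous, a derivation with steps of the above form is
contracting.
\end{lemma}

\begin{proof}
Suppose that $a\in A_\infty\setminus A_\infty^\flat$. Then $\tv a>q$ for some
$q\in\mu\Pf(A_\infty)$. For large $i$, we have $a\in A_i$ and $q\in\Pf(A_i)$.
This is impossible, since $A_i$ is contracted for $i\geq1$.
\end{proof}

\begin{definition}[Bulk Completion]
A \emph{bulk} step is
\[ \boxed{\;B\;\leadsto\;(B\cup\Pm(Q))^\flat\;} \]
where $Q\subseteq\Pf(\Th B)$ contains, for each $p\in C(B)$, a proof smaller
than $p$.%
\footnote{This follows \cite[Def.~7.2]{BD}, except that we do not require $Q$
to be minimal under inclusion. That definition draws $Q$ from $\Pf(B)$, which
has to be read as $\Pf(\Th B)$, since critical proofs are minimal in $\Pf(B)$.}
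\end{definition}

In \cite[Thm.~7.6]{BD}, bulk completion is shown to be canonical under
continuity and uniqueness. Inevitability is again the exact replacement for
uniqueness.

\begin{theorem}
Let proofs be continuous. All bulk derivations from $A$ are canonical if
$A^\natural=A^\sharp$ and, for tame $A$, only if $A^\natural=A^\sharp$.
\end{theorem}

\begin{proof}
A bulk derivation is contracting by Lemma~\ref{contr}. Let $p\in C(A_\infty)$.
By continuity, $p\in\Pf(A_i)$ for some $i$. Being minimal in $\Pf(A_*)$, it is
minimal in $\Pf(A_i)$, so $p\in C(A_i)$. There is then a smaller proof in
$\Pf(A_i\cup\Pm(Q))$, and hence in $\Pf(A_{i+1})$. So the derivation is fair,
and Theorem~\ref{main}(a) applies.

Now let $A$ be tame, and let $a\in A^\sharp\setminus A^\natural$. The proof of
Theorem~\ref{main}(b) gives a normalizing extension $D$ that omits $a$. As long
as $A_i\subseteq D$, each proof in $C(A_i)$ has a normal form in $\Pf(D)$.
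Taking these for $Q$ keeps $A_{i+1}$ inside $D$, so the limit omits $a$.
\end{proof}

The second mechanism needs no assumption on the ordering.

\begin{definition}[Open Completion]
An \emph{open} step is
\[ \boxed{\;B\;\leadsto\;(B\cup\Cl(O(B)))^\flat\;} \]
\end{definition}

\begin{theorem}\label{opencomp}
If the minimal proofs of every presentation have finitely many subproofs, then
open completion from any $A$ has limit $A^\sharp$.
\end{theorem}

\begin{proof}
By (\ref{triv}), minimal proofs have finitely many premises. So proofs are
continuous, and the derivation is contracting. By Theorem~\ref{impartial}, it
remains to show that $O(A_\infty)$ is empty.

Suppose that $p\in O(A_\infty)$. For each proper subproof $q$ of $p$, choose
$r_q\in\mu\Pf(A_\infty)$ with $\tv{\Cl(q)}\geq r_q$. For large $i$, the set
$\Pf(A_i)$ contains $p$ and the finitely many $r_q$. The proof $p$ is minimal
there, and $\Cl(p)$ is not settled in $A_i$, because it is not settled in
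$A_\infty$. Thus $p\in O(A_i)$. But then $\Cl(p)$ is settled in
$A_i\cup\Cl(O(A_i))$, hence in $A_{i+1}$ and in $A_\infty$, a contradiction.
\end{proof}

When the proofs of each theorem are totally ordered, the conclusion of a minimal
proof $p$ is unsettled exactly when $p>\tv{\Cl(p)}$. Open completion is then the
mass completion of \cite[Def.~7.3]{BD}, on which it is modelled. Mass completion
is proved canonical there only under uniqueness, and is shown to fail without
it.

\section{Discussion}

The framework of \cite{DK,BD} has been developed mainly through its instances.
Burel and Kirchner showed that it covers standard completion \cite{BK06}, and
used it to recover cut admissibility in deduction modulo \cite{BK10}. Bonacina
and Dershowitz applied it to ground Horn theories \cite{BD13}. For term
rewriting, canonicity of the limit is obtained by arguments about terms; see
\cite{Me,DMT,BDP} and the extended, formalized treatment by Hirokawa,
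Middeldorp, Sternagel and Winkler \cite{HMSW}. The saturation framework of
Waldmann, Tourret, Robillard and Blanchette \cite{WTRB} is abstract, but its
subject is refutational completeness. We know of no earlier necessary and
sufficient condition for all fair, contracting derivations to be canonical.

Several of our tools come from other fields. Normalizing extensions are the
models of the implications
\[ \bigwedge\Pm(p)\;\rightarrow\;\bigvee_{n\in p\nf}\ \bigwedge\Pm(n), \]
together with $A$. When premise sets are finite, these form a propositional
geometric theory, and $\Vdash$ is the usual inductive notion of consequence for
such a theory. The countable case of Theorem~\ref{main}(b) adapts the
completeness argument for countable geometric theories; see Fourman and Grayson
\cite{FG}, and de Brecht \cite{dB} for a recent account. The finitely branching
case is a standard compactness argument, and the example on $\omega_1$ is a
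variant of the familiar consistent geometric theories without models.
Reductions from well-founded trees were applied to fairness in program
termination by Harel \cite{Ha}. The word ``indispensable'' is borrowed from the
study of Markov bases \cite{TA}. What is new here is the connection with
completion, in both directions: Proposition~\ref{limits} turns the limits of
fair, contracting derivations into models, and Proposition~\ref{rep} turns the
models of any set of clauses into limits.

The results leave the designer of a procedure with two options. One is to show
that $A^\natural=A^\sharp$, after which every fair, contracting search plan
gives the same answer. For orderings by cost, this is a matter of
indispensability, and for confluent orderings it is a matter of one closure
computation. The other is to make the search plan impartial, which works for
every ordering. Theorem~\ref{hard} shows that the first option can be very hard
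to verify, but its systems were built for that purpose. We have not determined
the complexity of the condition for equational logic under the partial term
orderings used in practice.

\end{document}
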